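# A short proof of the Liu–Wan theorem on Artin's conjecture for $p$-adic representations of function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wan proved that the $L$-function of a geometric $p$-adic representation of a function field of characteristic $p$, with no geometrically trivial component, is analytic on a disc of radius greater than one. They also proved that it can have infinitely many poles. We give a short proof of both statements, using neither infinite-rank $\sigma$-modules nor modular forms. Ordinary and non-ordinary representations are treated together, and the examples with infinitely many poles exist over every global function field.

## 1. Introduction

Let $C/\mathbb F_q$ be a smooth, projective, geometrically connected curve of characteristic $p$, and let $U\subset C$ be a dense open subset. For a $p$-adic representation $\rho$ of $\pi_1(U)$, put
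$$L(\rho,T)=\prod_{x\in|U|}\det\bigl(1-T^{\deg x}\rho(\mathrm{Frob}_x)\bigr)^{-1}.$$
As in [LW, §3], $\rho$ is *geometric* if it is, up to twist, a pure slope part of an overconvergent $F$-isocrystal. We also allow overconvergent $\sigma$-modules, as Liu and Wan do. The definition is spelled out in §2. Let $\pi$ be a uniformizer of the coefficient ring, which we enlarge so that the slopes are integers.

**Theorem.**

**(a)** *Let $\rho$ be geometric. If $U=C$, assume that $\rho$ has no geometrically trivial component. Then $L(\rho,T)$ converges for $|T|<|\pi|^{-1}$.*

**(b)** *For every $C$, there are an affine $U\subset C$ and a geometrically non-trivial geometric representation $\rho$ of rank one such that $L(\rho,T)$ is meromorphic on $\mathbb C_p$ and has infinitely many poles.*

This contains the main theorem of Liu and Wan [LW, Theorem 1.6], with $c(p,\rho)=|\pi|^{-1}-1$.

### Previous proofs

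Liu and Wan prove (a) in the ordinary case from Wan's limiting $\sigma$-modules, which have infinite rank, and from his infinite-rank trace formula [W3]. For the non-ordinary case they refer to the methods of [W2, W3], and they do not write down the radius.

The existence of some radius greater than one also follows by combining two deep results: Wan's proof of Dwork's conjecture [W2, W3] and Emerton and Kisin's proof of Katz's conjecture [EK]. The later treatments of the rank one case of Dwork's conjecture, by Grosse-Klönne [GK] and by Haessig [H] (on a torus), also use modules of infinite rank.

Liu and Wan prove (b) for odd $p$ and certain modular curves. They use Dwork's meromorphy theorem for the universal elliptic curve, Coleman's class number formula for traces on overconvergent modular forms, and Besicovitch's theorem on square roots.

### What is new

* The infinite-rank theory is replaced by one short estimate, Lemma 1. It uses only the complete continuity of a fixed operator, so it works on $U$ itself and with any lift of Frobenius. It yields both (a) and the meromorphy in (b).
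* The non-ordinary case needs no separate argument, and the radius is explicit.
* Non-rationality is proved using a point of order three and an average over Galois conjugates. No multiplicities are computed. For this reason the argument applies to every $C$ and every $p$.

The main inputs are classical: Monsky's trace formula in finite rank, the rationality of zeta functions, and Deuring's reduction theorem. No case of Dwork's or Katz's conjecture is assumed.

Several ideas are borrowed. The limit of symmetric powers and identity (3) come from [W1]. The use of exterior powers and of a change of lattice comes from [W2]. From [LW] we take the ideas of detecting non-rationality in the field of coefficients and of pairing a character with its inverse. As in [LW], the proof of (b) does not decide which member of this pair has infinitely many poles.

## 2. Set-up

Assume that $U$ is affine. The case $U=C$ is classical and is treated at the end of §4.

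### $\sigma$-modules

We follow [W2, §§2–3]. Let $R$ be the ring of integers of a $p$-adic field, with uniformizer $\pi$ and residue field $\mathbb F_q$. (For larger residue fields, see the end of this section.) Let $A=R[z_1,\dots,z_d]^\dagger/I$ be a flat weakly complete lift of $U$. Let $\sigma$ be an $R$-linear lift of the $q$-th power Frobenius, and let $\hat A$ be the $\pi$-adic completion of $A$.

The ring $A$ is noetherian and $\pi$ lies in its Jacobson radical, so $\hat A$ is faithfully flat over $A$. Idempotent matrices, and hence finite projective modules, lift from $A/\pi$ to $A$.

A *$\sigma$-module* is a finite projective module with a $\sigma$-linear endomorphism $B$. We denote it simply by $B$. It is *unit-root* if the image of $B$ generates the module. For $x\in|U|$, let $B_x$ be the linear map induced by $B^{\deg x}$ on the fibre at the Teichmüller lift of $x$. Put
$$L(B,T)=\prod_{x\in|U|}\det(1-T^{\deg x}B_x)^{-1}.$$
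Adding a summand with zero Frobenius does not change this series.

The representation $\rho$ is **geometric** if there is a $\sigma$-module $(V,\phi)$ over $A[1/p]$ such that $V\otimes_A\hat A$ has a finite increasing $\phi$-stable filtration with graded pieces
$$(N_i[1/p],\ \pi^{a_i}\phi_i),\qquad a_1<a_2<\cdots\ \text{ integers}, \tag{1}$$
with the following properties. The $(N_i,\phi_i)$ are $\sigma$-modules over $\hat A$. For some $s$, the modules $\phi_1,\dots,\phi_s$ are unit-root and $\phi_s$ corresponds to $\rho$. Thus $\phi_{s,x}$ and $\rho(\mathrm{Frob}_x)$ have the same eigenvalues.

This is the usual slope filtration [K], and it is only required up to isogeny. We allow the slopes beyond the $s$-th to vary on $U$. The $p$-adic étale cohomology of a smooth proper family is the case $s=1$, $a_1=0$.

### Monsky's trace formula

We use the following result ([M]; see [W2, Theorem 3.1, (3.4), (3.6)]). Put $\Omega^0=A$ and $\Omega^1=\Omega^1_A$. There are $R$-linear operators $\theta_i$ on $\Omega^i$ with
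$$\theta_i(\sigma(a)\omega)=a\,\theta_i(\omega),\qquad \theta_0\equiv0\pmod\pi,$$
such that for every free $\sigma$-module $B$ over $A$,
$$L(B,T)=\frac{D_1(B,T)}{D_0(B,T)},\qquad D_i(B,T)=\det(1-T\,\theta_i\circ B)\in1+TR[[T]]. \tag{2}$$
Here $B$ is identified with the matrix whose rows are the images of the basis vectors. It acts on column vectors over $\Omega^i[1/p]$, and $\theta_i$ acts entrywise.

We recall how these Fredholm determinants are computed ([M, §2], [vdP, §5]). Let $\Omega=\Omega^i$ and $\theta=\theta_i$. For $t>1$, let $A_t\subset A[1/p]$ be the image of the Tate algebra of the polydisc of radius $t$. Let $\Omega_t$ be the $A_t$-span of a fixed finite set of generators of $\Omega$. Give both their quotient norms. Every $a\in A$ satisfies $\limsup_{t\to1}\|a\|_t\le1$. Moreover:

> **(∗)** For all $t$ close enough to $1$, the operator $\theta$ is completely continuous on $\Omega_t$. For every $B$ with entries in $A_t$, the determinant $D_i(B,T)$ may be computed on column vectors over $\Omega_t$.

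Indeed, lift $\sigma(z_j)$ to a series $Z_j\equiv z_j^q\pmod\pi$. For $t$ near $1$, the products $z^aZ^b$ with $0\le a_j<q$ are small perturbations of the monomials $z^{a+qb}$, so they form an orthogonal basis of the Tate algebra. Since $\theta(z^aZ^b\omega)=z^b\theta(z^a\omega)$, the operator $\theta$ maps $\Omega_t$ continuously into $\Omega_{t^q}$. This gives complete continuity. It also gives independence of $t$, by the identity $\det(1-Tuv)=\det(1-Tvu)$.

Put
$$\Gamma=1+\pi T\,R[[\pi T]].$$
This is a multiplicative group, it is closed under coefficientwise limits, and its elements converge for $|T|<|\pi|^{-1}$. We always have $D_0(B,T)\in\Gamma$. If $B\equiv0\pmod\pi$, then also $D_1(B,T)\in\Gamma$.

Finally, we may replace $R$ by any finite extension $R'$, using $A\otimes_RR'$ and $\sigma\otimes1$. Formula (2) survives because it amounts to the identities
$$\operatorname{tr}(\theta_1^m\circ g)-\operatorname{tr}(\theta_0^m\circ g)=\sum_{x\in U(\mathbb F_{q^m})}g(\tilde x)\qquad(g\in A,\ m\ge1),$$
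which are linear in $g$. Here $\tilde x$ is the Teichmüller lift. Nothing below depends on the residue field of $R$.

## 3. The estimate

Call a family of series $\sum c_nT^n$ *bounded* if, for each $\lambda>0$, the numbers $|c_n|\lambda^n$ are bounded uniformly in $n$ and over the family. A product of finitely many bounded families is bounded. A coefficientwise limit of a bounded sequence is entire.

**Lemma 1.** *Let $G,H$ be square matrices over $A$ with $H\equiv\operatorname{diag}(1,0,\dots,0)\pmod\pi$. For $i=0,1$, the family $D_i(G\otimes\operatorname{Sym}^kH,T)$, $k\ge0$, is bounded.*

*Proof.* Fix $t$ so close to $1$ that (∗) holds, the entries of $G$ and $H$ lie in $A_t$, and the entries of $H-\operatorname{diag}(1,0,\dots,0)$ have norm at most some $\delta<1$.

Let $e_0,\dots,e_h$ be the basis of $H$. The rows of $\operatorname{Sym}^kH$ are indexed by the $\nu\in\mathbb N^h$ with $|\nu|\le k$. Row $\nu$ lists the coefficients of
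$$H(e_0)^{k-|\nu|}H(e_1)^{\nu_1}\cdots H(e_h)^{\nu_h},$$
so its entries have norm at most $\delta^{|\nu|}$.

Choose an orthonormal basis of $\Omega_t$ for an equivalent norm [S, §1]. Let $\varepsilon_l$ be the norm of the $l$-th coordinate of $\theta$, that is, of the $l$-th row of its matrix. Complete continuity means that $\varepsilon_l\to0$.

The rows of the matrix of $\theta\circ(G\otimes\operatorname{Sym}^kH)$ are indexed by triples $(l,g,\nu)$, where $g$ indexes the rows of $G$. Row $(l,g,\nu)$ has norm at most
$$c\,\varepsilon_l\,\delta^{|\nu|},$$
with $c$ independent of $k$. Let $\gamma_n$ be the $n$-th largest of these numbers, counted with multiplicity, as $l$ and $g$ vary and $\nu$ runs over all of $\mathbb N^h$. Then $\gamma_n$ is independent of $k$ and tends to $0$.

The coefficient of $T^n$ in a Fredholm determinant is, up to sign, the sum of the principal $n\times n$ minors. Its absolute value is therefore at most $\gamma_1\cdots\gamma_n$. ∎

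**Proposition 2.** *Let $G,H$ be $\sigma$-modules over $A$. Suppose that $H\bmod\pi$ is the direct sum of a unit-root $\sigma$-module of rank one and a module with zero Frobenius. Let $\tau_x$ be the unique unit eigenvalue of $H_x$. Then for every $\kappa\in\mathbb Z$,
$$L(G\otimes\tau^\kappa,T):=\prod_{x\in|U|}\det(1-T^{\deg x}\tau_x^\kappa G_x)^{-1}=\frac PQ$$
with $P,Q$ entire and $Q\in\Gamma$.*

*Proof.* Lift the rank one summand to a unit-root $\sigma$-module $\Lambda$ over $A$. Replacing $(G,H)$ by $(G\otimes\Lambda^\kappa,H\otimes\Lambda^{-1})$ leaves the $L$-function unchanged and makes that summand trivial. After adding summands with zero Frobenius and lifting a basis from $A/\pi$, we may assume that $G,H$ are matrices as in Lemma 1.

For $k>h$, put
$$L_k=\prod_{x\in|U|}\det(1-T^{\deg x}G_x\otimes H_x^k)^{-1}.$$
Now $\tau_x\equiv1\pmod\pi$, and the other eigenvalues of $H_x$ have absolute value less than $1$. Hence $L_{\kappa+p^n}\to L(G\otimes\tau^\kappa,T)$ coefficientwise as $n\to\infty$.

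For any square matrix $M$, taking the logarithmic derivative of $\det(1-TM)$ gives
$$\operatorname{tr}M^k=\sum_{j\ge1}(-1)^{j-1}j\,\operatorname{tr}(\wedge^jM)\operatorname{tr}(\operatorname{Sym}^{k-j}M).$$
Applying this to the powers of each $H_x$, we obtain
$$L_k=\prod_{j=1}^{h+1}L\bigl(G\otimes\wedge^jH\otimes\operatorname{Sym}^{k-j}H,\ T\bigr)^{(-1)^{j-1}j}. \tag{3}$$

Substitute (2) into (3), and collect numerators and denominators to write $L_k=P_k/Q_k$. By Lemma 1, applied to each $G\otimes\wedge^jH$, the families $P_k$ and $Q_k$ are bounded. Every factor of $Q_k$ is either a $D_0$, or a $D_1$ with $j\ge2$. Since $\wedge^jH\equiv0\pmod\pi$ for $j\ge2$, we have $Q_k\in\Gamma$.

The ring $R[[T]]$ is compact for coefficientwise convergence. So along a subsequence of $k=\kappa+p^n$ we have $P_k\to P$ and $Q_k\to Q$. These limits have the required properties. ∎

## 4. Proof of (a)

Let $U$ be affine, and let $(V,\phi)$ be as in (1). Multiplying $\phi$ by a power of $\pi$, we may assume that $a_s=0$.

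**A lattice.** Split the filtration as a filtration of modules, so that $\hat N=\bigoplus N_i$ is a lattice in $V\otimes\hat A$ and $\phi$ is block triangular. Replacing each $N_i$ by $\pi^{bi}N_i$ multiplies the block from $N_j$ to $N_i$ by $\pi^{b(j-i)}$. Taking $b$ large, we arrange that
$$\phi(v)\equiv\pi^{a_i}\phi_i(v)\pmod{\pi^{a_i+1}\hat N}\qquad(v\in N_i). \tag{4}$$

This lattice descends to $A$. Indeed, choose a finitely generated $A$-submodule $N'\subset V$ whose completion satisfies $\pi^e\hat N'\subset\hat N\subset\hat N'$ for some $e$. Since $N'/\pi^eN'=\hat N'/\pi^e\hat N'$, the module $N=N'\cap\hat N$ has completion $\hat N$. It is projective by faithful flatness.

**Two exterior powers.** Put
$$r=\sum_{i<s}\operatorname{rank}N_i,\qquad a=\sum_{i<s}a_i\operatorname{rank}N_i,\qquad H=\pi^{-a}\wedge^r\phi,\qquad G=\pi^{-a}\wedge^{r+1}\phi.$$
Give the summand $\bigotimes_i\wedge^{n_i}N_i$ of $\wedge^n\hat N$ the weight $w=\sum n_ia_i$. By (4), on this summand $\wedge^n\phi$ is congruent to $\pi^w\bigotimes_i\wedge^{n_i}\phi_i$ modulo $\pi^{w+1}$.

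For $n=r$ the least weight is $a$, and it occurs only on the line $\Delta=\bigotimes_{i<s}\det N_i$. For $n=r+1$ the least weight is again $a$, and it occurs only on $\Delta\otimes N_s$. Hence $H$ and $G$ preserve $\wedge^rN$ and $\wedge^{r+1}N$, and they satisfy the hypotheses of Proposition 2.

Since $\phi_x$ is block triangular, $\tau_x=\prod_{i<s}\det\phi_{i,x}$. For the same reason, the eigenvalues of $\tau_x^{-1}G_x$ are those of $\phi_{s,x}$, together with others that are divisible by $\pi^{\deg x}$. The latter contribute a factor in $\Gamma$ to the Euler product. By Proposition 2 with $\kappa=-1$,
$$L(\rho,T)\in L(G\otimes\tau^{-1},T)\cdot\Gamma=P\cdot\Gamma$$
with $P$ entire. So $L(\rho,T)$ converges for $|T|<|\pi|^{-1}$.

**The case $U=C$.** Here $\rho$ corresponds to a unit-root $F$-isocrystal $\mathcal E$ on the proper curve $C$ [Cr]. The cohomological trace formula [ELS] reads
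$$L(\rho,T)=\prod_{i=0}^2\det\bigl(1-TF\mid H^i(C,\mathcal E)\bigr)^{(-1)^{i+1}},$$
with finite-dimensional cohomology groups. A non-zero $H^0$ would give a geometrically trivial subrepresentation of $\rho$. By duality, a non-zero $H^2$ would give a geometrically trivial quotient. So both vanish, and $L(\rho,T)$ is a polynomial. ∎

## 5. Proof of (b)

Let $u$ be a non-constant rational function on $C$, and consider
$$E:\quad Y^2+XY+uY=X^3,\qquad j(E)=\frac{(1-24u)^3}{u^3(1-27u)}.$$
In every characteristic, $j(E)$ is non-constant and the flex $(0,0)$ is a point of order $3$. There are only finitely many supersingular $j$-invariants, so $E$ is a family of ordinary elliptic curves over some affine $U\subset C$.

The equation lifts to characteristic zero, so the relative $H^1$ is an overconvergent $F$-isocrystal [B]. Its slope parts are the unit root character $\chi$ and the twist of $\chi^{-1}$ by $q$. Thus $\chi$ and $\chi^{-1}$ are both geometric.

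The construction of §4 with $s=2$ gives an $H$ with $\tau=\chi$. By Proposition 2 with $G$ trivial and $\kappa=1$, the function $L(\chi,T)$ is meromorphic on $\mathbb C_p$.

**Lemma 3.** *$L(\chi,T)$ is not rational.*

*Proof.* For $x\in U(\mathbb F_{q^m})$, let $\alpha_x\in\mathbb Z_p^\times$ be the unit root of $E_x/\mathbb F_{q^m}$. It is an imaginary quadratic integer of norm $q^m$. We have
$$T\frac{L'(\chi,T)}{L(\chi,T)}=\sum_{m\ge1}S_mT^m,\qquad S_m=\sum_{x\in U(\mathbb F_{q^m})}\alpha_x.$$
If $L(\chi,T)$ were rational, all the $S_m$ would lie in one finitely generated field. Such a field has only finitely many quadratic subfields. On the other hand, $\mathbb Q_p$ contains infinitely many imaginary quadratic fields $K$, namely those in which $p$ splits. We show that all but finitely many of them lie in some $\mathbb Q(S_m)$.

By Deuring's reduction theorem [L, Chapter 13, Theorem 12], each such $K$ is the endomorphism algebra of an ordinary elliptic curve over $\overline{\mathbb F}_p$. The function $j(E)$ omits only finitely many values on $U(\overline{\mathbb F}_q)$. After discarding finitely many $K$, we may therefore assume that this curve is a fibre $E_y$, and also that $\mathcal O_K^\times=\{\pm1\}$. Choose an even $m$ with $y\in U(\mathbb F_{q^m})$. Then $\alpha_y\in K\setminus\mathbb Q$.

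*Every term $\alpha_x$ of $S_m$ that lies in $K$ equals $\alpha_y$.* Indeed, both numbers have norm $q^m$, and both are prime to the same one of the two primes of $K$ above $p$. So they generate the same ideal, and $\alpha_x=\pm\alpha_y$. Because of the point of order $3$, both have trace congruent to $q^m+1$ modulo $3$. This residue is non-zero because $q^m$ is a square. Hence the sign is $+$.

For an algebraic number $\xi$, let $\mu(\xi)$ be the mean of its conjugates over $K$. The map $\mu$ is additive and fixes $K$. If $K\not\subset\mathbb Q(\xi)$, then $\xi$ has the same conjugates over $K$ as over $\mathbb Q$, so $\mu(\xi)\in\mathbb Q$. This applies to every term $\alpha_x\notin K$. Therefore
$$\mu(S_m)\in n\alpha_y+\mathbb Q$$
for some integer $n\ge1$. In particular $\mu(S_m)\notin\mathbb Q$, and so $K\subset\mathbb Q(S_m)$. ∎

A meromorphic function on $\mathbb C_p$ with finitely many zeros and poles is rational. So $L(\chi,T)$ has infinitely many poles or infinitely many zeros. Computing the zeta function of the surface $E$ fibre by fibre gives
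$$L(\chi,T)\,L(\chi^{-1},qT)=\frac{Z(U,T)\,Z(U,qT)}{Z(E,T)},$$
and the right side is rational [D]. Hence $L(\chi^{-1},T)$ is meromorphic, and it has infinitely many poles if $L(\chi,T)$ has infinitely many zeros.

Thus $L(\rho,T)$ has infinitely many poles for $\rho=\chi$ or $\rho=\chi^{-1}$. This $\rho$ is geometrically non-trivial, since the $L$-function of a geometrically trivial character has the form $Z(U,\lambda T)$ and is rational. ∎
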